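# A short proof of Mimura's synthesis theorem for fixed point properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mimura gave a group-theoretic criterion, phrased as a game, under which relative fixed point properties imply the full fixed point property without bounded generation. We give a short proof of all four of his main theorems at once. The game is played on a quotient set of the space, and an elementary doubling argument lifts fixed points back to the space. This replaces the key proposition of the original paper and its three separate proofs. It also shows that the torsion hypothesis in Mimura's general theorem is unnecessary.

## 1. The theorem

Throughout, $G$ is a finitely generated group, and $M_1,\dots,M_l$ ($l\ge2$) are subgroups that generate $G$. We fix a finite subgroup $\Pi\le\operatorname{Aut}(G)$ and put $\Gamma=\operatorname{Inn}(G)\,\Pi$. Metric spaces are nonempty and complete, classes of spaces are closed under isometry, and actions are isometric.

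Let $\mathcal X$ be a class of metric spaces. A subgroup $M\le G$ has *relative property* $(\mathrm F_{\mathcal X})$ if $M$ has a fixed point in every action of $G$ on a member of $\mathcal X$. For $M=G$ this is *property* $(\mathrm F_{\mathcal X})$. The following game and conditions are those of [M1, §3].

### The game

Start with $H_i=M_i$ for all $i$. Two kinds of move are allowed.

* **Type I.** Choose $\tau\in\operatorname{Sym}(l)$ and $P\subseteq G$ such that $M_{\tau(i)}\le hH_ih^{-1}$ for all $i$ and all $h\in P$. For each $i$ with $\tau(i)=i$, replace $H_i$ by $\langle H_i,P\rangle$.
* **Type II.** Choose $\sigma\in\operatorname{Sym}(l)$ and $\Lambda\subseteq\Gamma$ such that $\phi(M_{\sigma(i)})\le H_i$ for all $i$ and all $\phi\in\Lambda$. Simultaneously replace each $H_i$ by $\langle H_i,\ \phi(H_{\sigma(i)}):\phi\in\Lambda\rangle$.

The game is *won* if some $H_i$ equals $G$ after finitely many moves. This is the most permissive version of the game in [M1]. It is called $(\mathrm{Game}^+)$ there for $l=2$, and $(\mathrm{Game}_l^+)$ for $l\geq3$.

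### The spaces

In a uniquely geodesic space, let $m_t[x,y]$ be the point of the segment $[x,y]$ at distance $t\,d(x,y)$ from $x$, for $0\le t\le1$. We allow $x=y$. Write $[x,y]\parallel[x',y']$ if
$$d(x,x')=d(y,y')=d\big(m_{1/2}[x,y],\,m_{1/2}[x',y']\big).$$
Call a space *admissible* if it is uniquely geodesic and satisfies the following conditions.

* **(NPC1)** If $d(x,x')=d(y,y')$, then $d(m_t[x,y],m_t[x',y'])\le d(x,x')$ for all $t$.
* **(NPC2)** If $[x,y]\parallel[x',y']$, then $[x,x']\parallel[y,y']$.
* **(NPC3)** If $[x,y]\parallel[y,z]$, then their concatenation is a geodesic, so $d(x,z)=2d(x,y)$.
* **(TP)** The relation $\parallel$ is transitive.

When $l\ge3$, we also fix a continuous strictly increasing function $\Theta\colon[0,\infty)\to[0,\infty)$ and require

* **($\Theta$-NPC1)** $\ \Theta\big(d(m_t[x,y],m_t[x',y'])\big)\le(1-t)\,\Theta(d(x,x'))+t\,\Theta(d(y,y'))$.

When $l=2$ we do not require this, and we put $\Theta(r)=r$.

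In a strictly convex Banach space, $[x,y]\parallel[x',y']$ means $y-x=y'-x'$. Such a space is therefore admissible with $\Theta(r)=r$. We regard all Banach spaces as real. As in [M1], a Banach space is *superreflexive* if it has an equivalent uniformly convex norm.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. The *ultraproduct* of pointed spaces $(X_n,o_n)$ consists of the sequences at bounded distance from $(o_n)$. The distance is $\lim_{\mathcal U}d(x_n,y_n)$, and sequences at distance zero are identified. Actions $\alpha_n$ on the $X_n$ induce an action on this space, provided that $\sup_n d(o_n,\alpha_n(g)o_n)<\infty$ for each $g$ in some generating set of $G$. We call it an ultraproduct of the $\alpha_n$. There are two conditions on a class $\mathcal X$.

* **(U)** $\mathcal X$ is closed under ultraproducts.
* **(S₊)** If $(X,d)\in\mathcal X$ and $r\ge1$, then $(X,rd)\in\mathcal X$.

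> **Theorem.** Let $\mathcal X$ satisfy (U) and one of the following:
>
> (a) $\mathcal X$ satisfies (S₊) and consists of admissible spaces;
>
> (b) $\mathcal X$ consists of superreflexive Banach spaces.
>
> If the game can be won and every $M_i$ has relative property $(\mathrm F_{\mathcal X})$, then $G$ has property $(\mathrm F_{\mathcal X})$.

### Previous results

Shalom [S1, S3] passed from relative to full fixed point properties using bounded generation. Mimura [M1] replaced bounded generation by the game. Together, his four main theorems consist of case (b), and of case (a) under any one of these additional hypotheses:

1. in every type I move, the abelianization of $\langle P\rangle$ is a torsion group;
2. $\mathcal X$ consists of CAT(0) spaces;
3. $\mathcal X$ consists of Banach spaces.

His first main theorem is case (a) with $l=2$ and hypothesis 1. He gave a simpler account for Hilbert spaces, two subgroups and inner automorphisms in [M2]. Oppenheim [O] later developed the method into a different criterion for uniformly convex Banach spaces. I know of no proof of Mimura's theorems in full generality other than the original one.

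That proof chooses $M_i$-fixed points $x_i$ that are as close together as possible. It then shows that $H_i$ fixes $x_i$ throughout the game. The difficulty is that an element added in a type I move might translate these points in a $G$-invariant direction. The key proposition [M1, Proposition 4.1] excludes this by a different argument under each hypothesis.

1. An induction on word length shows that the orbit map of $\langle P\rangle$ factors through its abelianization.
2. An auxiliary relation of perpendicular parallelism is combined with a lemma on asymptotic lines in CAT(0) spaces.
3. The abelianization of $G$ is shown to be finite, and the invariant vectors are split off using [BFGM, Proposition 2.6].

The Hilbert space proof in [M2] also uses finite abelianization and a splitting.

### What is new

These translations need not be excluded. We identify points that differ by a $G$-invariant vector and prove only that $H_i$ fixes the *class* of $x_i$. An isometry in $G$ that fixes this class and has a fixed point somewhere must fix $x_i$ itself (Lemma 1). This is enough, because the rules of the game only test for images of the $M_j$, and these have fixed points by hypothesis.

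Lemma 1 thus replaces all three arguments above. The proof uses no abelianizations, asymptotic lines or invariant complements, and hypotheses 1–3 disappear from the statement.

The other ingredients are known, and we prove them in full.

* Minimization over actions and the midpoint argument are due to Shalom [S3].
* The energy, the nonlinear midpoint argument and twisting by automorphisms come from [M1], which takes parallelism from [GKM].
* The rescaling argument goes back to Korevaar–Schoen, Shalom and Gromov [KS, S2, Gr]; see [St].
* The renorming in case (b) is that of [BFGM, Proposition 2.3], used as in [M1].

The only theorem we quote is the Mazur–Ulam theorem, which says that surjective isometries of real normed spaces are affine. It is needed only in case (b).

## 2. The quotient

Let $G$ act on an admissible space $X$. By (TP), parallelism is an equivalence relation on segments. Write $\overrightarrow{xy}$ for the class of $[x,y]$ and call it a *vector*. Isometries preserve parallelism, so $G$ acts on vectors. Define
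$$x\sim y\quad\Longleftrightarrow\quad G\text{ fixes }\overrightarrow{xy}.$$
Let $\bar x$ denote the class of $x$.

**Lemma 1.**

(i) *The relation $\sim$ is a $G$-invariant equivalence relation, so $G$ acts on the set $X/{\sim}$.*

(ii) *If $g\in G$ has a fixed point in $X$ and fixes $\bar x$, then $g$ fixes $x$.*

*Proof.* (i) By definition, $x\sim y$ means that $[x,y]\parallel[gx,gy]$ for all $g$. By (NPC2), this holds if and only if $[x,gx]\parallel[y,gy]$ for all $g$. The latter is an equivalence relation between $x$ and $y$, because $\parallel$ is one. If $x\sim y$, then $[gx,gy]$ represents the same fixed vector as $[x,y]$, so $gx\sim gy$.

(ii) Since $x\sim gx$, we have $[x,gx]\parallel[gx,g^2x]$. Hence $d(x,g^2x)=2d(x,gx)$ by (NPC3). The same applies to $g^2,g^4,\dots$, which also fix $\bar x$. Therefore
$$d(x,g^{2^k}x)=2^k\,d(x,gx)\qquad(k\ge0).$$
If $g$ fixes $p$, the left side is at most $2d(x,p)$. So $gx=x$. ∎

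For a strictly convex Banach space, $X/{\sim}$ is the quotient by the invariant vectors of the linear part. A related metric quotient, by Clifford isometries, appears in [GKM]. We use $X/{\sim}$ only as a set, so it need not belong to $\mathcal X$ or even carry a metric.

A *configuration* for an action is a tuple $x=(x_1,\dots,x_l)$ such that $M_i$ fixes $x_i$ for each $i$. Its *energy* is
$$\mathcal E(x)=\sum_{i<j}\Theta\big(d(x_i,x_j)\big)^2.$$
For $l=2$ this is $d(x_1,x_2)^2$.

**Lemma 2.** *If $x$ and $y$ both have least energy among the configurations of an action on an admissible space, then $\bar x_i=\bar y_i$ for all $i$.*

*Proof.* By uniqueness of geodesics, the midpoints $z_i=m_{1/2}[x_i,y_i]$ form a configuration. We claim that
$$d(x_i,x_j)=d(y_i,y_j)=d(z_i,z_j)\qquad(i<j).\tag{1}$$
For $l=2$ this follows at once from (NPC1) and minimality. For $l\ge3$, let $a,b,c$ be the values of $\Theta$ at these three distances, in order. By ($\Theta$-NPC1),
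$$c^2\le\Big(\frac{a+b}2\Big)^2\le\frac{a^2+b^2}2,$$
with equality throughout only if $a=b=c$. After summing over $i<j$, minimality forces equality in every term. Since $\Theta$ is injective, (1) follows.

Equation (1) says precisely that $\overrightarrow{x_iy_i}=\overrightarrow{x_jy_j}$. Each $M_i$ fixes this common vector, because it fixes $x_i$ and $y_i$. The $M_i$ generate $G$, so $G$ fixes it. ∎

## 3. Playing the game on the quotient

A *twist* of an action $\alpha$ is an action $\alpha\circ\phi$ with $\phi\in\Gamma$. It has the same image as $\alpha$, so it defines the same relation $\sim$.

**Proposition 3.** *Let $\mathcal A$ be a nonempty class of actions of $G$ on admissible spaces, closed under ultraproducts and twists. Suppose that each $M_i$ has a fixed point in every action in $\mathcal A$. If the game can be won, then $G$ has a fixed point in some action in $\mathcal A$.*

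*Proof.* Let $e$ be the infimum of $\mathcal E(x)$ over all pairs $(\alpha,x)$, where $\alpha\in\mathcal A$ and $x$ is a configuration for $\alpha$. Call a pair *minimal* if its energy is $e$.

**Step 1: a minimal pair exists.** Take pairs $(\alpha_n,x^n)$ with energies tending to $e$. The distances $d(x^n_i,x^n_j)$ are bounded by some $B$. This is clear for $l=2$. For $l\ge3$, let $r=d(p,q)\ge1$ and apply ($\Theta$-NPC1) to $[p,q]$ and $[p,p]$ with $t=1/r$. This gives $\Theta(r)\ge r(\Theta(1)-\Theta(0))$, so bounded energy again implies bounded distances.

Every element of every $M_i$ moves $x_1^n$ by at most $2B$. Hence the ultraproduct of the $\alpha_n$ with base points $x_1^n$ is defined, and it belongs to $\mathcal A$. The sequences $(x_i^n)_n$ form a configuration for it, of energy $e$.

**Step 2: at every stage of the game, for every minimal pair $(\alpha,x)$ and every $i$, the group $\alpha(H_i)$ fixes $\bar x_i$.**

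This holds at the start. Assume that it holds for the current groups $H_i$. Fix a minimal pair $(\alpha,x)$ and consider the next move.

*Type I.* Let $h\in P$ and put $y_{\tau(i)}=\alpha(h)x_i$. Since $M_{\tau(i)}\le hH_ih^{-1}$, the group $\alpha(M_{\tau(i)})$ fixes $\bar y_{\tau(i)}$. It has a fixed point, so it fixes $y_{\tau(i)}$ by Lemma 1(ii). Thus $y$ is a configuration for $\alpha$ with the same energy as $x$. Lemma 2 gives $\bar y_i=\bar x_i$ for all $i$. When $\tau(i)=i$, this says that $\alpha(h)$ fixes $\bar x_i$, as required.

*Type II.* Let $\phi\in\Lambda$, and put $\beta=\alpha\circ\phi\in\mathcal A$ and $y_{\sigma(i)}=x_i$. Since $\phi(M_{\sigma(i)})\le H_i$, the group $\beta(M_{\sigma(i)})$ fixes $\bar y_{\sigma(i)}$. It has a fixed point because $\beta\in\mathcal A$, so it fixes $y_{\sigma(i)}$ by Lemma 1(ii). Thus $(\beta,y)$ is also a minimal pair. The induction hypothesis for this pair says that $\alpha(\phi(H_{\sigma(i)}))$ fixes $\bar y_{\sigma(i)}=\bar x_i$, as required.

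**Step 3: conclusion.** Take a minimal pair $(\alpha,x)$. When the game is won, $G$ fixes some $\bar x_i$ by Step 2. By Lemma 1(ii), every $M_j$ fixes $x_i$. Hence $G$ fixes $x_i$. ∎

## 4. Proof of the Theorem

It remains to carry out the standard reduction to actions whose displacement is bounded below.

**Lemma 4.** *Let $\mathcal X$ be as in the Theorem, and take $\Theta(r)=r$ in case (b). If $G$ fails $(\mathrm F_{\mathcal X})$, there is a nonempty class $\mathcal A$ of actions on admissible spaces such that:*

* *$\mathcal A$ is closed under ultraproducts and twists;*
* *no action in $\mathcal A$ has a $G$-fixed point;*
* *each action in $\mathcal A$ is, possibly after a change of metric, an isometric action on a member of $\mathcal X$.*

*Proof.* As $\Pi$ is finite, $G$ has a finite $\Pi$-invariant generating set $S$. Put
$$\delta_\alpha(z)=\max_{s\in S}d(z,\alpha(s)z).$$
For $\varepsilon>0$, let $\mathcal A_\varepsilon$ be the class of actions on members of $\mathcal X$ with $\delta_\alpha\ge\varepsilon$ everywhere. It is closed under ultraproducts, by (U) and the finiteness of $S$. It is also closed under twists: twisting by $\Pi$ leaves $\delta_\alpha$ unchanged, and twisting by $s\mapsto gsg^{-1}$ replaces $\delta_\alpha$ by $\delta_\alpha\circ\alpha(g)^{-1}$.

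We show that some $\mathcal A_\varepsilon$ is nonempty. Take an action on $X\in\mathcal X$ without a fixed point. Its displacement function $\delta$ is positive and continuous. Fix $o\in X$. Given $n\ge1$, start at $z=o$ and, for as long as possible, replace $z$ by a point $z'$ with
$$d(z,z')\le n\,\delta(z),\qquad\delta(z')<\delta(z)/2.$$
This process stops at some point $o_n$. Otherwise it would produce a Cauchy sequence converging to a zero of $\delta$.

Multiply the metric by $\delta(o)/\delta(o_n)\ge1$. The resulting space $X_n$ is in $\mathcal X$ by (S₊), which is automatic for Banach spaces. In $X_n$, the point $o_n$ has displacement $\delta(o)$, and all points within distance $n\,\delta(o)$ of it have displacement at least $\varepsilon:=\delta(o)/2$. So the ultraproduct of the actions on $(X_n,o_n)$ is an action $\alpha_0\in\mathcal A_\varepsilon$.

In case (a), take $\mathcal A=\mathcal A_\varepsilon$.

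In case (b), $\alpha_0$ acts on a superreflexive space $(E,\|\cdot\|)$. By the Mazur–Ulam theorem it is affine; let $\rho$ be its linear part. Choose a uniformly convex norm $|\cdot|$ with $\|\cdot\|\le|\cdot|\le C\|\cdot\|$, and let $\eta$ be its modulus of convexity. Then $\alpha_0$ is also isometric for the norm $N(v)=\sup_{g\in G}|\rho(g)v|$. For $0<t<2$, this norm satisfies
$$\|\cdot\|\le N\le C\|\cdot\|,\qquad N(u),N(v)\le1,\ \|u-v\|>t\ \Longrightarrow\ N\Big(\frac{u+v}2\Big)\le1-\eta(t).\tag{2}$$
To see the implication, apply the uniform convexity of $|\cdot|$ to $\rho(g)u$ and $\rho(g)v$ for each $g$.

Let $\mathcal A$ consist of all actions obtained from a member of $\mathcal A_\varepsilon$ by passing to a norm $N$ that keeps the action isometric and satisfies (2), with the same $C$ and $\eta$. Such norms are strictly convex, so the spaces are admissible. The class is nonempty and closed under twists.

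For an ultraproduct, translate the base points to the origin. The two norms have the same bounded sequences and the same null sequences, so they give two norms on the same ultraproduct. Condition (2) passes to the limit, since vectors in its $N$-unit ball have representatives in the $N$-unit balls. Thus $\mathcal A$ is closed under ultraproducts. ∎

*Proof of the Theorem.* Suppose that $G$ fails $(\mathrm F_{\mathcal X})$, and take $\mathcal A$ from Lemma 4. By relative property $(\mathrm F_{\mathcal X})$, each $M_i$ has a fixed point in every action in $\mathcal A$. Proposition 3 gives an action in $\mathcal A$ with a $G$-fixed point, a contradiction. ∎

## 5. Two consequences

**Steinberg groups.** Let $G=\mathrm{St}(n,R)$, where $R$ is a finitely generated unital ring. Let $M_1$ and $M_2$ be generated by the root subgroups of the last column and of the last row. Mimura wins the game in two moves for all $n\ge3$, and verifies the torsion hypothesis for $n\ge4$ [M1, §3.2]. His synthesis result for these groups therefore assumes $n\ge4$, unless the spaces are Banach or CAT(0). The Theorem gives it for all $n\ge3$ and every class in case (a).

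**Oppenheim's criterion.** The same lemmas prove the following statement. Oppenheim [O, Theorem 1.4] proved it for classes of uniformly convex Banach spaces and groups with finite abelianization.

**Corollary 5.** *Let $\mathcal X$ be as in the Theorem, with $l=2$. To each vertex $v$ of a connected graph attach subgroups $M_1^v,M_2^v,K^v$ of $G$. Assume that:*

* *$M_1^v$ and $M_2^v$ together generate $G$, are normalized by $K^v$, and have relative property $(\mathrm F_{\mathcal X})$;*
* *$M_i^u\le\langle M_i^v,K^v\rangle$ for $i=1,2$ whenever $u$ and $v$ are adjacent;*
* *the groups $M_1^v$ and $K^v$, over all $v$, generate $G$.*

*Then $G$ has property $(\mathrm F_{\mathcal X})$.*

*Proof.* Otherwise take $\mathcal A$ from Lemma 4, with $\Pi$ trivial. Let $e_v$ be the least energy for $(M_1^v,M_2^v)$ over $\mathcal A$. It is attained, by Step 1 of Proposition 3. Let $(\alpha,x)$ be any pair attaining it.

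The group $K^v$ sends $x$ to configurations of the same energy, so it fixes $\bar x_1$ and $\bar x_2$ by Lemma 2. If $u$ is adjacent to $v$, then $M_i^u$ fixes $\bar x_i$, and hence $x_i$ by Lemma 1(ii). Thus $e_u\le e_v$. By symmetry $e_u=e_v$, so $(\alpha,x)$ is minimal at $u$ too. By connectedness it is minimal at every vertex.

It follows that $G$ fixes $\bar x_1$. By Lemma 1(ii), both $M_1^v$ and $M_2^v$ fix $x_1$. So $G$ fixes $x_1$, a contradiction. ∎
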